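\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\begin{document}
\title[Probabilistic Engel identities]{Groups satisfying an Engel identity with positive probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F45, 20P05, 20D60, 20E18}
\keywords{Commutators, Engel groups, probabilistic identities}

\begin{abstract}
Let $P_n(G)$ be the probability that two random elements of a finite group $G$ satisfy the $n$-Engel identity. For an infinite group take the infimum over the finite quotients. We prove the following, for every $n$.

\noindent If $G$ is finite, $P_n(G)\geq\epsilon$, and the Sylow subgroups of $G$ have derived length at most $\ell$, then $G$ has an $N$-Engel normal subgroup of index at most $N$, where $N$ depends only on $n,\epsilon,\ell$. The same holds if the Sylow subgroups are built from boundedly many abelian groups and groups of bounded exponent, and in this form the hypothesis is also necessary.

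\noindent A finitely generated soluble or linear group with $P_n(G)>0$ is virtually nilpotent.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of P. M. Neumann \cite{neu}, a finite group in which a fixed positive proportion of pairs commute has a subgroup of class at most $2$ and bounded index. For the identity $[x_1,\dots,x_k]=1$ there are analogues for boundedly generated groups, due to Shalev \cite{sh} and to Martino, Tointon, Valiunas and Ventura \cite{mtvv}. Eberhard and Shumyatsky \cite{es} settled the case $k=3$ without reference to the number of generators. They also showed that a group whose commutators have bo\-und\-edly many conjugates has a subgroup of class at most $4$ and bounded index. Detomi, Morigi and Shumyatsky \cite{dms} found that for finite groups it suffices to constrain the anti-coprime commutators, a family which they exploit through the Engel values $[x,y,y]$ that it contains. This raises the question whether Engel words alone control the group, even when only a positive proportion of their values is constrained. In what follows a quantity is $(a,b,\dots)$-bounded if it does not exceed some function of $a,b,\dots$.

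Put $[x,{}_0y]=x$ and $[x,{}_{k+1}y]=[[x,{}_ky],y]$. For a finite group $G$ let
\[
P_n(G)=\frac{|\{(x,y)\in G\times G : [x,{}_ny]=1\}|}{|G|^2}.
\]
For an arbitrary (respectively, profinite) group, $P_n(G)$ is the infimum of this number over the finite (respectively, finite continuous) quotients. Finitely generated $n$-Engel groups are nilpotent if they are soluble (Gruenberg \cite{gru}) or residually finite (Wilson \cite{wil}). Much less is known under the assumption $P_n(G)>0$. A gap below $1$ for $P_2$ was found in \cite{djmn}, and wreath products of $p$-groups were studied in \cite{htv}. Larsen and Shalev \cite{ls1} asked whether a finitely generated residually finite group with a probabilistic identity satisfies a law, and \cite{pv} lists this as open even for $[x,y,y]$.

We say that a group has \emph{type $(\ell,e)$} if it has a normal series of length $\ell$ in which every factor is abelian or has exponent dividing $e$. Thus groups of derived length at most $\ell$ have type $(\ell,1)$.

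\begin{theorem}\label{main}
Let $G$ be a finite group with $P_n(G)\geq\epsilon>0$ whose Sylow subgroups have type $(\ell,e)$. Then $G$ has a normal $N$-Engel subgroup $H$ such that $N$ and $[G:H]$ are $(n,\epsilon,\ell,e)$-bounded.
\end{theorem}

The bounds do not involve the number of generators of $G$ or the primes dividing its order. The subgroup $H$ is nilpotent by Zorn's theorem, but one cannot bound its class, as the $(p+1)$-Engel groups $C_p\wr C_p^k$ show.

The theorem has a converse. If $G$ has a normal $N$-Engel subgroup of index $k$, then $P_N(G)\geq k^{-2}$. Moreover, by the theorem of Burns and Medvedev \cite{bm} that finite $N$-Engel groups are extensions of groups of $N$-bounded class by groups of $N$-bounded exponent, $G$ has type $(\ell,e)$ for $(N,k)$-bounded $\ell$ and $e$. So the two hypotheses of Theorem \ref{main} together characterize the finite groups that are boundedly Engel up to bounded index. We expect that the hypothesis on Sylow subgroups follows from the one on $P_n(G)$. We have not been able to prove this, and so we do not answer the question of Larsen and Shalev for Engel words in full.

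For infinite groups we obtain the following. The first result is a probabilistic form of Gruenberg's theorem.

\begin{theorem}\label{fg}
Let $G$ be a finitely generated group which is virtually soluble or linear. Then $G$ is virtually nilpotent if and only if $P_n(G)>0$ for some $n$.
\end{theorem}

\begin{theorem}\label{prof}
Let $G$ be a profinite group whose Sylow subgroups all have type $(\ell,e)$, for instance a soluble profinite group. Then $P_n(G)>0$ for some $n$ if and only if $G$ has an open subgroup which is $N$-Engel for some $N$.
\end{theorem}

These statements depend on more than the fact that the Engel law forces nilpotency. The law $x^4=1$ forces a finitely generated group to be finite. Yet it holds with probability at least $1/2$ in the finitely generated soluble group $\mathbb F_2[t,t^{-1}]\rtimes D_\infty$, where $D_\infty$ acts by multiplying by $t$ and by inverting $t$, and this group is not virtually nilpotent. The property of Engel words that makes the difference is isolated in Lemma \ref{key}.

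Section \ref{s2} contains notation and quoted results. In Section \ref{s3} we study Engel identities on cosets and obtain a normal series of bounded length. Its abelian and nonabelian simple factors are handled in Sections \ref{s4} and \ref{s5}, and the theorems are proved in Section \ref{s6}.

\section{Preliminaries}\label{s2}

We write $F(G)$ and $\Phi(G)$ for the Fitting and Frattini subgroups, and $G^e$ for the subgroup generated by the $e$th powers. The class of groups $G$ with $\gamma_{c+1}(G^e)=1$ is denoted by $\NN(e,c)$. It is closed under subgroups and quotients. The inequality $P_n(G)\geq\epsilon$ passes to quotients. A bounded exponent $m$ can always be replaced by the factorial of its bound, so that one value serves for all groups under consideration.

By the solution of the restricted Burnside problem \cite{z1,z2}, a finite $d$-generator group of exponent $e$ has $(d,e)$-bounded order. Let $R$ be the smallest normal subgroup of finite index in the free group $F_d$ such that $F_d/R$ has exponent dividing $e$, and put
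\[
\Gamma_d(e,c)=F_d/\gamma_{c+1}(R).
\]
This group is virtually nilpotent. Any $d$ elements of a finite group in $\NN(e,c)$ are the images of its generators under a homomorphism.

If $\Gamma$ is finitely generated and virtually nilpotent, then all simple $\mathbb Z\Gamma$-modules are finite, and every quotient of $\mathbb Z\Gamma$ has nilpotent Jacobson radical (Hall \cite{hall}, Roseblade \cite{ros}; see also \cite[Chapter 9]{mr}). We use this in the following form.

\begin{theorem}\label{null}
Let $\Gamma$ be a finitely generated virtually nilpotent group and $I$ an ideal of $\mathbb Z\Gamma$. If $r\in\mathbb Z\Gamma$ annihilates every finite simple $\mathbb Z\Gamma/I$-module, then some power of $r$ lies in $I$.
\end{theorem}

The next result is a consequence of \cite[Theorem 1.1]{ls2}.

\begin{theorem}\label{ls}
If $G$ is finite and $P_n(G)\geq\epsilon$, then the nonabelian composition factors of $G$ have $(n,\epsilon)$-bounded order.
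\end{theorem}

We also need a theorem of Glauberman and Thompson \cite[X.8.13]{hb}.

\begin{theorem}\label{gt}
Let $p\geq5$, and let $P\neq1$ be a Sylow $p$-subgroup of a finite group $B$. If $N_B(P)/C_B(P)$ is a $p$-group, then $B$ is not perfect.
\end{theorem}

From now on $n\geq1$ is fixed, and $w=[\xi,{}_n\eta]$ is the Engel word in the free group $F$ on $\xi,\eta$. Its length is $|w|$. We call $(x,y)$ an \emph{Engel pair} if $w(x,y)=1$. An \emph{abelian normal section} of $G$ is an abelian group $V=A/B$ with $A$ and $B$ normal in $G$; we regard it as a right $G$-module. Collecting letters gives elements $\delta_1,\delta_2\in\mathbb ZF$, the Fox derivatives of $w$, such that
\begin{equation}\label{fox}
w(xa,yb)=w(x,y)\cdot\bigl(a\,\delta_1(x,y)+b\,\delta_2(x,y)\bigr)
\end{equation}
whenever $a,b$ lie in an abelian normal subgroup of a group containing $x,y$. For a $G$-module $V$ put
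\[
D_V(x,y)=V\delta_1(x,y)+V\delta_2(x,y).
\]

\begin{lemma}\label{count}
Let $G$ be a finite group.
\begin{itemize}
\item[\rm(a)] If $V=A/B$ is an abelian normal section, then $D_V$ is constant on $xA\times yA$, and the proportion of Engel pairs in this set is at most $1/|D_V(x,y)|$.
\item[\rm(b)] If $P_n(G)\geq\epsilon$ and $V_1,\dots,V_s$ are abelian normal sections, then at least $\epsilon|G|^2/2$ Engel pairs satisfy $|D_{V_i}(x,y)|\leq 2s/\epsilon$ for all $i$.
\end{itemize}
\end{lemma}
\begin{proof}
The group $A$ acts trivially on $V$. By \eqref{fox}, the values of $w$ on $xA\times yA$ are equidistributed modulo $B$ over a coset of $D_V(x,y)$. This gives (a). Hence, for each $i$, at most $\epsilon|G|^2/2s$ Engel pairs have $|D_{V_i}|>2s/\epsilon$, and (b) follows.
\end{proof}

The last lemma of this section is a standard linearization argument.

\begin{lemma}\label{lin}
For each $N$ there is $d\geq1$ with the following property. If an abelian group $Z$ acts on an abelian group $V$ and $V(z-1)^N=0$ for all $z\in Z$, then $[V,{}_{N+1}Z^d]=0$.
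\end{lemma}
\begin{proof}
Let $A$ be free abelian on $z_1,\dots,z_N$, and let $\Lambda$ be the quotient of $\mathbb ZA$ by all $(z-1)^N$ with $z\in A$. In $\Lambda\otimes\mathbb Q$ the element $\log z$ is a unit multiple of $z-1$. So $(\sum k_i\log z_i)^N=0$ for all integers $k_i$, and polarization gives $\prod\log z_i=0$. Therefore $d_0\prod(z_i-1)=0$ in $\Lambda$ for some integer $d_0\geq1$. The same relation holds on $V$ for arbitrary $z_i\in Z$.

Put $d=d_0N!$. Then $d_0$ divides $\binom dj$ for $1\leq j<N$, so $z^d-1$ acts on $V$ as an element of $d_0\mathbb Z[Z]$. Thus any product of $N+1$ elements $z^d-1$ annihilates $V$.
\end{proof}

\section{Engel identities on cosets}\label{s3}

Everything rests on the following lemma. Its proof is modelled on the argument showing that the Fitting null component of an element of a Lie algebra is self-normalizing.

\begin{lemma}\label{key}
Let $V$ be a finite $\mathbb F_pG$-module and $(x,y)$ an Engel pair in $G$ with $D_V(x,y)=0$. Then $y$ is unipotent on $V$.
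\end{lemma}
\begin{proof}
Let the element $ga$ of $G\ltimes V$ act on $V$ as the affine map $v\mapsto vg+a$. Put $u_k=[x,{}_ky]$ and $u_k(a,b)=[xa,{}_k\,yb]$ for $a,b\in V$. The linear part of $u_k(a,b)$ is $u_k$, and $u_n(a,b)=1$ by \eqref{fox}.

Let $U$ be the largest subspace on which $y$ is unipotent. Since $y-1$ is invertible on $V/U$, the map $yb$ stabilizes exactly one coset $L_b$ of $U$. We show by descending induction on $k$ that $u_k(a,b)$ stabilizes $L_b$ for all $a,b$. This is clear for $k=n$.

Assume it for $k+1$. Write $u=u_k(a,b)$ and $h=u^{-1}(yb)u$. As $u_{k+1}(a,b)=h^{-1}\cdot yb$, the map $h$ stabilizes $L_b$. In particular its linear part $y'=y^{u_k}$, which does not depend on $a,b$, stabilizes $U$.

We claim that $y'-1$ is invertible on $V/U$. Let $\varphi$ be a $y'$-invariant linear functional on $V$ vanishing on $U$. The difference $\varphi(vh)-\varphi(v)$ does not depend on $v$, and it is zero for $v\in L_b$. So $\varphi$ is $h$-invariant, and therefore the affine function $v\mapsto\varphi(vu)$ is invariant under $yb$. Comparing its values at $0$ and at $0\cdot(yb)=b$, we get $\varphi(bu_k)=0$. Since $b$ is arbitrary, $\varphi=0$. This proves the claim.

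Now $y'$ is unipotent on $Uu_k$, so the claim gives $Uu_k=U$. It also shows that $h$ stabilizes only one coset of $U$. Both $L_b$ and $L_bu$ are such cosets, whence $L_bu=L_b$. The induction is complete.

Taking $k=0$ and $b=0$, we see that $xa$ stabilizes $L_0=U$ for every $a\in V$. Hence $U=V$.
\end{proof}

\begin{lemma}\label{nonab}
Let $G$ be finite, and let $B\neq1$ be a normal subgroup which is a direct product of nonabelian simple groups. For any $x,y\in G$ there are $a,b\in B$ such that $w(xa,yb)$ does not centralize $B$.
\end{lemma}
\begin{proof}
Suppose not. Passing to $G/C_G(B)$, we may assume that all pairs in $xB\times yB$ are Engel. By Burnside's $p^aq^b$-theorem, $B$ has a Sylow $p$-subgroup $P\neq1$ with $p\geq5$. By the Frattini argument we may take $x,y\in N_G(P)$. Let $V=P/\Phi(P)$, and use bars for images in $GL(V)$. The group $T=\overline{N_B(P)}$ is a $p'$-group normalized by $\bar x$ and $\bar y$, and $T\neq1$ by Theorem \ref{gt}.

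Lemma \ref{count}(a), applied in $N_G(P)$, shows that $D_V(x,yb)=0$ for every $b\in N_B(P)$. By Lemma \ref{key} all elements of $\bar yT$ are unipotent. If $t\in C_T(\bar y)$, then $\bar y$ and $\bar yt$ are commuting unipotent elements, so $t=1$. Now $[u,\bar y]=[u',\bar y]$ holds only if $u'u^{-1}$ commutes with $\bar y$. Hence the map $u\mapsto[u,\bar y]$, which sends cosets of $T$ in $\overline{N_G(P)}$ into cosets of $T$, is injective on each coset. So $w(t\bar x,\bar y)$ takes $|T|$ different values as $t$ runs over $T$. This is a contradiction.
\end{proof}

Let $B=S_1\times\dots\times S_k$ be as in Lemma \ref{nonab}, and fix $x,y\in G$. Letting $\xi,\eta$ act as $x,y$, we obtain an action of $F$ on the factors. Let $\Sigma$ be its Schreier graph. The coordinates of $a\in B$ correspond to the $\xi$-edges of $\Sigma$, and those of $b\in B$ to the $\eta$-edges. Indeed, along an edge $i\to j$ labelled $\xi$, the element $xa$ induces the isomorphism $S_i\to S_j$ given by $x$, followed by conjugation by $a_j$. Consider the event
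\[
E_i=\{(a,b)\in B\times B : w(xa,yb)\text{ centralizes }S_i\}.
\]
It depends only on the coordinates attached to the path that reads $w$ from $i$. Consequently, if all factors have order at most $s$, then
\begin{equation}\label{loc}
\text{$E_i=B\times B$, \quad or \quad $E_i$ has probability at most $1-s^{-|w|}$.}
\end{equation}
Moreover, events $E_i$ whose indices are at mutual distance greater than $2|w|$ are independent. This way of using coordinates goes back to \cite{bors,ls2}.

\begin{lemma}\label{series}
A finite group $G$ with $P_n(G)\geq\epsilon$ has a normal series of $(n,\epsilon)$-bounded length in which every factor is nilpotent or is a direct power of a nonabelian simple group of $(n,\epsilon)$-bounded order.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{gap}
P_n(G)\leq\tfrac9{10}P_n(G/L)
\end{equation}
if $L$ is a soluble normal subgroup which is not nilpotent. Otherwise in some set $xL\times yL$ the non-Engel pairs have proportion $\theta<1/10$. Choose a chief factor $V$ of $G$ inside $L$ not centralized by $L$. Let $W$ be a minimal normal subgroup of $\bar G=G/C_L(V)$ inside $\bar L$. It is elementary abelian, acts faithfully on $V$, and has order coprime to $|V|$.

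By Lemma \ref{count}(a), the pairs in $xL\times yL$ with $D_V\neq0$ have proportion at most $2\theta$, and so do those with $D_W\neq0$. Since $5\theta<1/2$, Lemma \ref{key} shows that more than half of the elements of $\bar y\bar L$ are unipotent on both $V$ and $W$. The same is then true in some coset of $W$. All elements of that coset act on $W$ in the same unipotent way, so they centralize some $1\neq z\in W$. The coset contains an element $g$ such that $g$ and $gz$ are both unipotent on $V$. These commute, so $z$ is unipotent on $V$, a contradiction. This proves \eqref{gap}.

Next let $s$ be the bound in Theorem \ref{ls}. If $L\neq1$ is a normal subgroup which is a product of nonabelian simple groups, then Lemma \ref{nonab} and \eqref{loc} give
\begin{equation}\label{gap2}
P_n(G)\leq(1-s^{-|w|})P_n(G/L).
\end{equation}

Put $G_0=1$. Let $G_{i+1}/G_i$ be the Fitting subgroup of $G/G_i$ if this is nontrivial, and the socle otherwise. Of two consecutive nontrivial factors, either one is a product of nonabelian simple groups, or together they form a soluble group which is not nilpotent. So \eqref{gap} and \eqref{gap2}, applied to the quotients $G/G_i$, bound the length of the series. It remains to split each socle according to the isomorphism types of its simple factors.
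\end{proof}

\section{Abelian normal sections}\label{s4}

Lemma \ref{key} requires $D_V(x,y)$ to vanish, while Lemma \ref{count} only bounds its order. Theorem \ref{null} bridges the difference, through the following remark. If $r$ is a sum of $t$ ring elements of the form $r'\delta r''$, each with $|V\delta|\leq M$, then $|Vr|\leq M^t$.

\begin{lemma}\label{exp}
Let $G$ be a finite group of exponent dividing $e$ acting on a finite abelian group $V$. Let $(x,y)$ be an Engel pair in $G$ with $|D_V(x,y)|\leq M$. There are an $(n,e)$-bounded integer $N$ and an $(n,e,M)$-bounded integer $m\geq1$ such that $|V(y-1)^N|\leq m$ and $y$ centralizes $mV$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the quotient of $\Gamma_2(e,0)$ by the relation $w=1$, and let $I$ be the ideal of $\mathbb Z\Gamma$ generated by $\delta_1,\delta_2$. By Lemma \ref{key}, $\eta$ is unipotent on each finite simple $\mathbb Z\Gamma/I$-module. As $\eta^e=1$, the element $(\eta-1)^e$ annihilates each such module. Theorem \ref{null} gives $(\eta-1)^N\in I$ for some $N$, and this relation depends only on $n$ and $e$. Hence $|V(y-1)^N|\leq M^t$ with $t$ depending only on $n$ and $e$.

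The equality $y^e=1$ shows that $e(y-1)\in(y-1)^2\mathbb Z[y]$. It follows that $e^{N-1}(y-1)\in(y-1)^N\mathbb Z[y]$. So we may take $m=e^{N-1}\lceil M^t\rceil!$.
\end{proof}

\begin{lemma}\label{module}
Let $G$ be finite with $P_n(G)\geq\epsilon$, and let $V$ be an abelian normal section such that $G/C_G(V)\in\NN(e,c)$. Then $[V,{}_NG^m]=0$ for some $(n,\epsilon,e,c)$-bounded $m$ and $N$.
\end{lemma}
\begin{proof}
We use induction on $c$, the case $c=0$ being trivial. Put $\bar G=G/C_G(V)$, $K=\bar G^e$ and $Z=\gamma_c(K)$. Then $Z$ is an abelian normal section of $G$, and $G$ acts on it through a group of exponent dividing $e$. Let $M=\lceil4/\epsilon\rceil$. By Lemma \ref{count}(b), the set $\mathcal S$ of Engel pairs with $|D_V|\leq M$ and $|D_Z|\leq M$ has density at least $\epsilon/2$ in $G\times G$. By Lemma \ref{exp} there is a bounded $m_1$ such that $y$ centralizes $Z^{m_1}$ whenever $(x,y)\in\mathcal S$.

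Let $\Gamma$ be the quotient of $\Gamma_3(e,c)$, with generators $\xi,\eta,\alpha$, by the relations
\[
w(\xi,\eta)=w(\xi,\eta\alpha)=[\alpha,\eta]=1,\qquad [\alpha,\alpha^f]=1\quad\text{for all }f.
\]
Let $I$ be the ideal of $\mathbb Z\Gamma$ generated by $\delta_i(\xi,\eta)$ and $\delta_i(\xi,\eta\alpha)$ for $i=1,2$. Consider a finite simple $\mathbb Z\Gamma/I$-module, of characteristic $p$, say. By Lemma \ref{key} the commuting elements $\eta$ and $\eta\alpha$ are unipotent on it, and so $\alpha$ is unipotent. On the other hand $\alpha$ lies in an abelian normal subgroup, and an irreducible linear group in characteristic $p$ has no nontrivial normal $p$-subgroup. Thus $\alpha$ acts trivially. By Theorem \ref{null} we have $(\alpha-1)^{N_1}\in I$, and this relation depends only on $n,e,c$.

Now take $z\in Z^{m_1}$ and a preimage $g\in G$. The translates $\mathcal S\cdot(1,g^i)$ with $0\leq i\leq M$ cannot be pairwise disjoint. So there are $x,y$ and $1\leq s\leq M$ such that $(x,y)$ and $(x,yg^s)$ both lie in $\mathcal S$. Put $a=z^s$. The elements $\bar x,\bar y,a$ satisfy the relations of $\Gamma$. Hence the $a$-invariant subgroup $V(a-1)^{N_1}$ has bounded order, and a bounded power of $a$ centralizes it. It follows that there is a bounded $m_2$ such that
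\[
V(z-1)^{N_1+1}=0\quad\text{for all }z\in Z^{m_2}.
\]

By Lemma \ref{lin}, $[V,{}_{N_1+2}Z^{m_3}]=0$ for a bounded $m_3$. So $V$ has a $G$-invariant series of bounded length whose factors are centralized by $Z^{m_3}$. Commutators of weight $c$ in $K$ are multilinear, whence
\[
\gamma_c(\bar G^{em_3})\leq\gamma_c(K^{m_3})\leq Z^{m_3}.
\]
Thus $G$ acts on each factor of the series through a group in $\NN(em_3,c-1)$. The induction hypothesis applies to these factors, and the lemma follows.
\end{proof}

\begin{lemma}\label{abel}
Let $G$ be finite with $P_n(G)\geq\epsilon$, and let $B$ be an abelian normal subgroup with $G/B\in\NN(e,c)$. Then $G\in\NN(e',c')$ for some $(n,\epsilon,e,c)$-bounded $e',c'$.
\end{lemma}
\begin{proof}
By Lemma \ref{module}, $[B,{}_NG^m]=1$. So $G^{em}$ has class at most $c+N$.
\end{proof}

The next lemma converts bounded exponent into bounded index.

\begin{lemma}\label{index}
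Let $G\in\NN(e,c)$ be finite with $P_n(G)\geq\epsilon$, and suppose that its soluble radical has index at most $f$. Then $[G:F(G)]$ is $(n,\epsilon,e,c,f)$-bounded. Moreover, $G$ has a normal $N$-Engel subgroup of index at most $N$, where $N$ is $(n,\epsilon,e,c,f)$-bounded.
\end{lemma}
\begin{proof}
For the first assertion we may assume that $\Phi(G)=1$. Then $V=F(G)$ is a direct product of abelian minimal normal subgroups, and $H=G/C_G(V)$ has exponent dividing $e$. If $R$ is the soluble radical, then $R/V$ embeds in $H$ as a normal subgroup. The order of a soluble group is bounded in terms of that of its Fitting subgroup, so it suffices to bound $|Q|$, where $Q=O_q(H)$ and $q$ is a prime dividing $e$.

The group $Q$ centralizes $O_q(V)$, so it acts faithfully on $U=O_{q'}(V)$. Let $W=Q/\Phi(Q)$. By Lemmas \ref{count}(b) and \ref{exp} there are a set $Y\subseteq H$ of density at least $\epsilon/2$ and bounded numbers $N_1,M$ such that $U(y-1)^{N_1}$ and $W(y-1)^{N_1}$ have order at most $M$ for $y\in Y$. Write $y=y_qy_{q'}$ for the decomposition into commuting $q$- and $q'$-parts. A unipotent automorphism of an abelian $q'$-group is a $q'$-element, and one of an abelian $q$-group is a $q$-element. Therefore
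\begin{equation}\label{supp}
|[U,y_q]|\leq M\quad\text{and}\quad|[W,y_{q'}]|\leq M\qquad(y\in Y).
\end{equation}

If $y\in H$ and $z\in C_Q(y_{q'})$, then $yz$ has $q$-part $y_qz$ and $q'$-part $y_{q'}$. So the sets $yC_Q(y_{q'})$ form a partition of $H$. Choose $y\in Y$ such that $Y$ has density at least $\epsilon/2$ in $yC$, where $C=C_Q(y_{q'})$, and put $X=\{z\in C:yz\in Y\}$. By \eqref{supp}, $|[U,z]|\leq M^2$ for $z\in X$. The subgroup $C_0=\langle X\rangle$ has index at most $2/\epsilon$ in $C$. Each of its elements is a product of at most $6/\epsilon$ elements of $X\cup X^{-1}$, by \cite[Lemma 2.1]{eb}. Hence there is a bounded $M_1$ with $|[U,z]|\leq M_1$ for all $z\in C_0$.

Let $A$ be a maximal abelian normal subgroup of $C_0$. Then $[U,A]$ is a direct sum of nontrivial irreducible $A$-modules, and on each of them at least half of the elements of $A$ act without nonzero fixed points. Averaging $\log|[U,z]|$ over $z\in A$ gives $|[U,A]|\leq M_1^2$. So $A$ has bounded order. As $A$ is self-centralizing in $C_0$, the orders of $C_0$ and $C$ are bounded too. By coprime action $C$ maps onto $C_W(y_{q'})$, and \eqref{supp} now bounds $|W|$. Thus $Q$ is boundedly generated and has exponent dividing $e$, so it has bounded order.

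For the second assertion, return to the original group $G$. Put $K=G^e$ and $V_i=\gamma_i(K)/\gamma_{i+1}(K)$ for $1\leq i\leq c$. By Lemmas \ref{count}(b) and \ref{exp} there is a bounded $m$ such that at least $\epsilon|G|/2$ elements centralize all the $mV_i$. So
\[
L=F(G)\cap\bigcap_iC_G(mV_i)
\]
is a normal subgroup of bounded index. Let $g,h\in L$. Their images in $G/K$ generate a nilpotent group of bounded order, whence $[g,{}_{N_0}h]\in K$ for a bounded $N_0$. The group $V_i(h-1)$ has exponent dividing $m$, so its cyclic $\langle h\rangle$-submodules have order at most $m^e$. Since $h$ and $K$ lie in $F(G)$, the element $h$ is unipotent on $V_i$. Therefore $V_i(h-1)^{m^e+1}=0$, and $L$ is $(N_0+c(m^e+1))$-Engel.
\end{proof}

\section{Products of nonabelian simple groups}\label{s5}

\begin{lemma}\label{simple}
Let $G$ be finite with $P_n(G)\geq\epsilon$. Let $B\cong S^k$ be a normal subgroup, where $S$ is nonabelian simple, and suppose that $G/B\in\NN(e,c)$. Then $k$ is $(n,\epsilon,e,c,|S|)$-bounded.
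\end{lemma}
\begin{proof}
For a subgroup $L\leq F$ and a homomorphism $\phi\colon L\to\Out(S)$, let $K(L,\phi)$ be the intersection of the kernels of all lifts $L\to\Aut(S)$ of $\phi$. Lifts exist because $L$ is free. Enlarging $L$ and extending $\phi$ can only enlarge $K(L,\phi)$. Write $\Gamma_2(e,c)=F/R$, and call $(L,\phi)$ \emph{admissible} if $R\leq\ker\phi$.

\smallskip
\emph{Step 1. If $(L,\phi)$ is admissible, then some conjugate of $w$ lies outside $K(L,\phi)$.} Suppose not. Subgroups of $F/R$ are closed in the profinite topology, by Mal'cev's theorem \cite[5.4.16]{rob}. So $F$ has a normal subgroup $M$ of finite index with $M\cap L\leq\ker\phi$. Extend $\phi$ to $LM$ by making it trivial on $M$. We may thus assume that $L$ has finite index $j$.

Inducing a lift of $\phi$ gives an action of $F$ on $S^j$ which is transitive on the factors, with $L$ the stabilizer of the first one. Let $x,y\in\Aut(S^j)$ be the images of $\xi,\eta$. If we replace them by $xa,yb$ with $a,b\in S^j$, then $L$ still acts on the first factor by a lift of $\phi$. So all conjugates of $w$ centralize that factor, and hence $w(xa,yb)$ centralizes $S^j$. This contradicts Lemma \ref{nonab}.

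\smallskip
\emph{Step 2. There is $r=r(n,e,c,S)$ such that in Step 1 one can take a conjugate $fwf^{-1}$ with $|f|\leq r$.} Otherwise there are admissible pairs $(L_j,\phi_j)$ such that $K(L_j,\phi_j)$ contains $fwf^{-1}$ whenever $|f|\leq j$. Passing to a subsequence, we may assume that for each element of $F$ its membership in $L_j$ and its image under $\phi_j$ are eventually constant. This defines an admissible limit $(L,\phi)$.

Let $v$ be a conjugate of $w$, and let $j$ be large. The closed path reading $v$ in the Schreier graph of $L_j$ spans a subgraph whose fundamental group $J_j$ is a free factor of $L_j$. It contains $v$ and is generated by words of length at most $2|v|$. Lifts defined on $J_j$ extend to $L_j$, so $v\in K(J_j,\phi_j)$. As $j$ is large, $J_j\leq L$ and $\phi_j$ agrees with $\phi$ on $J_j$. Hence $v\in K(L,\phi)$. This holds for every conjugate $v$, contrary to Step 1.

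\smallskip
\emph{Step 3.} Choose $x,y\in G$ such that the proportion of Engel pairs in $xB\times yB$ is at least $\epsilon$. We use the graph $\Sigma$ and the events $E_i$ of Section \ref{s3}. Call a vertex $i$ \emph{active} if $E_i\neq B\times B$.

Let $i$ be any vertex and $L\leq F$ its stabilizer. For each $(a,b)$, the substitution $\xi\mapsto xa$, $\eta\mapsto yb$ makes $L$ act on $S_i$. The induced map $\phi\colon L\to\Out(S_i)$ does not depend on $(a,b)$, and $(L,\phi)$ is admissible because $R$ is mapped into $B$. Every lift of $\phi$ arises from some $(a,b)$. Indeed, $L$ is free on loops corresponding to the edges outside a spanning tree of the component of $i$, and the coordinate attached to such an edge changes the action of its loop by an arbitrary inner automorphism.

By Step 2 there are $f$ with $|f|\leq r$ and a pair $(a,b)$ for which $fwf^{-1}$ does not centralize $S_i$. Then the vertex $i\cdot f$ is active. So every vertex is within distance $r$ of an active one. A ball of radius $\rho$ in $\Sigma$ has at most $5^\rho$ vertices. Hence there are at least $k'=k/5^{r+2|w|}$ active vertices at mutual distance greater than $2|w|$. Their events are independent, and \eqref{loc} gives $\epsilon\leq(1-|S|^{-|w|})^{k'}$. This bounds $k$.
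\end{proof}

\section{Proofs of the main results}\label{s6}

One kind of factor remains, namely a $p$-group of bounded exponent, whose derived length may be arbitrarily large. We first treat it for boundedly generated groups. Then we show that any two elements lie in a boundedly generated subgroup which inherits the hypothesis on the probability.

\begin{lemma}\label{gen}
Let $G$ be a finite $d$-generator group with $P_n(G)\geq\epsilon$. Let $B$ be a normal $p$-subgroup of exponent dividing $e$ with $G/B\in\NN(e,c)$. Then $|B|$ is $(n,\epsilon,e,c,d)$-bounded.
\end{lemma}
\begin{proof}
By Lemma \ref{abel}, $G/B'$ is a quotient of $\Gamma_d(e',c')$ for bounded $e',c'$. The latter group is polycyclic-by-finite, so all subgroups of $G/B'$ are boundedly generated. Hence so is the $p$-group $B$, and its order is bounded by the solution of the restricted Burnside problem.
\end{proof}

\begin{lemma}\label{burn}
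Let $G$ be finite with $P_n(G)\geq\epsilon$ and with soluble radical of index at most $f$. Let $B$ be a normal $p$-subgroup of exponent dividing $e$ with $G/B\in\NN(e,c)$. Then $G\in\NN(e',c+1)$ for some $(n,\epsilon,e,c,f)$-bounded $e'$.
\end{lemma}
\begin{proof}
We may assume that $B\neq1$, so that $p\leq e$. It suffices to find a bounded $m$ such that $[g^m,b]=1$ for all $g\in G$ and $b\in B$, for then we can take $e'=em$.

By Lemmas \ref{abel} and \ref{index}, $F(G/B')$ has bounded index $j$ in $G/B'$. Since $B'\leq\Phi(G)$, also $[G:F(G)]=j$. The subgroup $O_{p'}(F(G))$ meets $B$ trivially. Factoring it out, we may assume that $G$ has a normal $p$-subgroup $P$ of index $j$.

Fix $g$ and $b$. For $x,y\in G$ put $H=\langle g,b,x,y\rangle$, and call $x\Phi(H)\times y\Phi(H)$ the block of $(x,y)$. Every pair in this block gives the same subgroup $H$, and hence the same block. So the blocks form a partition of $G\times G$, and in one of them the proportion of Engel pairs is at least $\epsilon$. Let $H$ be the corresponding subgroup.

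The $p$-group $H\cap P$ is generated by $4j$ elements, and $\Phi(H\cap P)\leq\Phi(H)$. Therefore $[H:\Phi(H)]\leq jp^{4j}$ and
\[
P_n(H)\geq\epsilon\,(jp^{4j})^{-2}.
\]
As $H/(H\cap B)\in\NN(e,c)$, Lemma \ref{gen} shows that $H\cap B$ has bounded order. This subgroup contains $b$ and is normalized by $g$, so a bounded power of $g$ commutes with $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the series given by Lemma \ref{series}, and let $X$ be a nilpotent factor. The Sylow subgroups of $X$ have type $(\ell,e)$. So, taking alternately the derived subgroup and the subgroup generated by $e$th powers, we reach $1$ from $X$ in at most $2\ell$ steps. Split the resulting factors of exponent dividing $e$ into their Sylow subgroups. In this way we get a normal series of $G$ of bounded length in which every factor is abelian, or a $p$-group of exponent dividing $e$, or a direct power of a nonabelian simple group of bounded order.

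We show by induction on the length of such a series that $G\in\NN(e_1,c_1)$ for bounded $e_1,c_1$, and that the soluble radical of $G$ has bounded index. Let $B$ be the last nontrivial term, so that both assertions hold for $G/B$.

If $B$ is abelian or a $p$-group, the index of the soluble radical is the same in $G$ as in $G/B$, and we apply Lemma \ref{abel} or Lemma \ref{burn}. In the remaining case $B$ has bounded order by Lemma \ref{simple}. Then $C_G(B)$ is a normal subgroup of bounded index which embeds in $G/B$, and both assertions follow. This completes the induction. The theorem now follows from Lemma \ref{index}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fg}]
If $G$ has a normal subgroup of index $k$ and class at most $n$, then $P_n(G)\geq k^{-2}$. Conversely, suppose that $P_n(G)>0$. A finitely generated linear group with a probabilistic identity is virtually soluble \cite{ls1}, so in both cases $G$ is virtually soluble.

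The Sylow subgroups of the finite quotients of $G$ then have bounded derived length. By Theorem \ref{main} there is $m$ such that $G^m$ has nilpotent image in every finite quotient of $G$. Replacing $m$ by a multiple, we may assume that $G^m$ is soluble. The group $G/G^m$ is finitely generated, periodic and virtually soluble, and so it is finite. Hence $G^m$ is a finitely generated soluble group all of whose finite quotients are nilpotent. Such a group is nilpotent \cite[15.5.3]{rob}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prof}]
An open $N$-Engel subgroup of index $k$ gives $P_N(G)\geq k^{-2}$. Conversely, let $P_n(G)>0$. By Theorem \ref{main} there are $N$ and $k$ such that every finite continuous quotient of $G$ has a normal $N$-Engel subgroup of index at most $k$. The sets of such subgroups form an inverse system of nonempty finite sets. A point of its inverse limit defines a closed $N$-Engel subgroup of index at most $k$ in $G$.
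\end{proof}

\end{document}
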